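\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\I}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{On the percolation threshold of a Boolean model\\ on Poisson lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an isotropic Poisson line process in $\R^d$, $d\ge2$, with length intensity $\mu$. Put a Poisson process of rate $\lambda$ on each line and centre a unit ball at each point. Let $\lambda_c(\mu)$ be the percolation threshold of the union of these balls.

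We prove that $\mu\lambda_c(\mu)$ converges, as $\mu\to\infty$, to the critical intensity $t_c$ of the Poisson Boolean model. In the plane this confirms a recent conjecture. If $\lambda\mu\ne t_c$ is kept fixed, the infinite cluster also converges in distribution.

We then show that connection probabilities do not decay exponentially for any values of the parameters. For $\lambda\mu\le t<t_c$ and small $\lambda$, the logarithm of the probability of a connection to distance $n$ is of exact order $-\lambda^{-1}(\log n)^2$, although the decay is exponential conditionally on the lines. Finally, we prove that there is never more than one infinite cluster.
\end{abstract}

\section{Introduction}

The Cox process on Poisson lines is a standard model for devices or vehicles on a system of roads; see \cite{CB18}. Its points form Poisson processes of rate $\lambda$ on the lines of a stationary isotropic Poisson line process, whose mean length per unit volume is $\mu$. The union $Z$ of the unit balls around the points is a Boolean model in a random environment. It has an unbounded component once $\lambda$ exceeds a critical value $\lambda_c(\mu)$.

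Percolation for Cox processes was studied by Hirsch, Jahnel and Cali \cite{HJC19}. They obtained a phase transition, and a Poisson limit for the percolation probability, under assumptions of stabilization or finite range of dependence. Lines satisfy neither assumption. Jahnel, Jhawar and Vu \cite{JJV23} treated axis-parallel lines. For isotropic lines in the plane, a nontrivial phase transition was established only recently, in \cite{PLC26}. Corollary 2.3 of that paper shows that $\mu\lambda_c(\mu)$ lies between two positive constants for $\mu\ge1$. Its Section 5.4 conjectures that this product converges to the critical intensity $t_c$ of the Poisson Boolean model. It also asks whether connections decay exponentially, and whether the unbounded component is unique.

In this article we address these three questions in every dimension $d\ge2$. We prove the conjecture, together with convergence of the law of the infinite cluster (Theorem \ref{tdense}). We show that the decay of connections is never exponential. In a range of parameters that approaches the whole subcritical phase as $\mu\to\infty$, we find its exact order and show that it becomes exponential when the lines are fixed (Theorem \ref{tdecay}). Uniqueness holds for all parameters (Theorem \ref{tunique}).

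In a bounded window the Cox process is close to a Poisson process when $\mu$ is large. The difficulty lies at larger scales. For any $\mu$ there are bundles of almost coincident lines which make the model locally supercritical along arbitrarily long tubes, and the cost of a bundle is only polynomial in its length. Moreover, distant regions can be made atypical by the same few lines.

We deal with this by an induction over scales in which a bounded number of arbitrary lines may be added to the process. This device is due to Hil\'ario, Sidoravicius and Teixeira \cite{HST15}, who used it with two added lines for the vacant set of Poisson cylinders. We apply it to conditional crossing probabilities given the lines, with a family of exponents indexed by the number of added lines (Proposition \ref{pmain}). The induction starts at a scale polynomial in $\mu$, up to which the environment is uniformly regular. To find the order of decay we then isolate the bundles and show that fewer than $c\lambda^{-1}\log n$ lines can be cut in many places.

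\section{Preliminaries}\label{secprelim}

Let $d\ge2$. We write $B(x,R)$ for the closed Euclidean ball with centre $x$ and radius $R$, and $B_R:=B(0,R)$. For Borel $U\subset\R^d$, let $|U|$ be its volume, $[U]$ the set of lines that meet it, and $|\ell\cap U|$ the length of its intersection with a line $\ell$.

Let $\nu$ be the measure on lines obtained by choosing a direction $v$ from the uniform probability on the unit sphere and a point of $v^\perp$ according to Lebesgue measure. By Fubini's theorem, $\int|\ell\cap U|\,\nu(d\ell)=|U|$, and $\nu([B_R])$ is a constant multiple of $R^{d-1}$. There are constants $c,C>0$, depending only on $d$, such that for $|x-y|\ge4R$,
\begin{equation}\label{twoballs}
c\Big(\frac{R^2}{|x-y|}\Big)^{d-1}\le\nu\big([B(x,R)]\cap[B(y,R)]\big)\le C\Big(\frac{R^2}{|x-y|}\Big)^{d-1}.
\end{equation}
Indeed, the projections of the two balls on $v^\perp$ overlap only if the angle between $\pm v$ and $x-y$ is $O(R/|x-y|)$. They overlap in a fixed proportion if this angle is at most $R/|x-y|$. See also \cite{TW12}.

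Fix $\mu,\lambda>0$, and let $\Pi$ be a Poisson process of lines with intensity measure $\mu\nu$. Let $\xi$ be a deterministic finite family of lines, with repetitions allowed, and let $|\xi|$ be their number. Put
\[
\Lambda(U):=\sum_{\ell\in\Pi+\xi}|\ell\cap U|.
\]
Given $\Pi$, let $\Phi$ be a Poisson process on $\R^d$ with intensity measure $\lambda\Lambda$. We denote the joint law of $\Pi$ and $\Phi$ by $\BP^\xi$. The model of interest has $\xi=\emptyset$, and then we write $\BP$. Under $\BP$ the process $\Phi$ is stationary with intensity $\lambda\mu$, and it is stochastically increasing in both parameters. We write $\BQ_t$ for a probability measure under which $\Phi$ is a homogeneous Poisson process of intensity $t$.

Set $Z:=\bigcup_{x\in\Phi}B(x,1)$. The components of $Z$ are called \emph{clusters}, and $Z_\infty$ is the union of the unbounded ones. By the \emph{graph} on a set of points we mean the graph that joins points at distance at most $2$. Clusters correspond to components of the graph on $\Phi$. Diameters are always Euclidean. Define
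\begin{align*}
\lambda_c(\mu)&:=\inf\{\lambda:\BP\{Z_\infty\ne\emptyset\}>0\},\\
t_c&:=\inf\{t:\BQ_t\{Z_\infty\ne\emptyset\}>0\}.
\end{align*}

It is classical that $0<t_c<\infty$. We shall use the following three known results.
\begin{itemize}
\item[(F1)] If $t<t_c$, the $\BQ_t$-probability that $Z$ contains a path from $B_1$ to $\partial B_n$ decays exponentially in $n$; see \cite[Theorems 2.4 and 3.5]{MR96} or \cite[Section 10.1]{Pe03}.
\item[(F2)] Let $t>t_c$ and $0<\alpha<1$. With $\BQ_t$-probability tending to one as $s\to\infty$, the graph on $\Phi\cap[0,s]^d$ has exactly one component of diameter greater than $\alpha s$; see \cite{PP96} and \cite[Proposition 10.13]{Pe03}.
\item[(F3)] Almost surely, any two lines of $\Pi$ are joined by a finite sequence of lines of $\Pi$ in which consecutive lines are at distance at most $1$. This is obvious for $d=2$. For $d\ge3$ it is the theorem of Broman and Tykesson \cite{BT16} on the connectedness of Poisson cylinders.
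\end{itemize}

The local Poisson approximation is elementary.

\begin{lemma}\label{ltv}
Let $t=\lambda\mu$. The total variation distance between the laws of $\Phi\cap B_R$ under $\BP$ and under $\BQ_t$ is at most $4\lambda Rt|B_R|$.
\end{lemma}

\begin{proof}
Consider the lines that carry exactly one point in $B_R$. These points form a Poisson process on $B_R$ with intensity measure
\[
t\int e^{-\lambda|\ell\cap B_R|}\,|\ell\cap\cdot\,|\,\nu(d\ell).
\]
This lies between $te^{-2\lambda R}$ and $t$ times Lebesgue measure. Hence the process can be completed to a Poisson process of intensity $t$ by adding at most $2\lambda Rt|B_R|$ points on average. The mean number of other points of $\Phi$ in $B_R$ obeys the same bound.
\end{proof}

\section{Main results}

\subsection{The limit of dense lines}

Our first result identifies the limit of the threshold and of the capacity functional of the infinite cluster.

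\begin{theorem}\label{tdense}
For every $d\ge2$,
\begin{equation}\label{dense}
\lim_{\mu\to\infty}\mu\lambda_c(\mu)=t_c.
\end{equation}
Moreover, if $t>0$, $t\ne t_c$ and $\lambda=t/\mu$, then for every compact $K\subset\R^d$,
\begin{equation}\label{capacity}
\lim_{\mu\to\infty}\BP\{Z_\infty\cap K\ne\emptyset\}=\BQ_t\{Z_\infty\cap K\ne\emptyset\}.
\end{equation}
\end{theorem}

We prove this in Section \ref{secdense}. By \eqref{capacity}, the random closed set $Z_\infty$ converges in distribution to the infinite cluster of the Poisson Boolean model.

\begin{remark}\rm
Write $\lambda_c(\mu,R)$ for the threshold with balls of radius $R$. Scaling gives $\lambda_c(\mu,R)=R^{-1}\lambda_c(\mu R^{d-1})$. Thus $\mu R^d\lambda_c(\mu,R)\to t_c$ as $\mu R^{d-1}\to\infty$. For $d=2$ this is the form of the conjecture in \cite{PLC26}.
\end{remark}

\subsection{Decay of connections}

For $n\in\N$, let $T_n$ be the event that $Z$ contains a path from $0$ to $\partial B_n$.

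\begin{theorem}\label{tdecay}
For all $\lambda,\mu>0$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{\log\BP(T_n)}{(\log n)^2}\ge-\frac{4(d-1)}{\lambda}.
\end{equation}
For every $t\in(0,t_c)$ there are $\lambda_0,c>0$, depending only on $d$ and $t$, such that the following holds. If $\lambda\le\lambda_0$ and $\lambda\mu\le t$, then
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac{\log\BP(T_n)}{(\log n)^2}\le-\frac c\lambda,
\end{equation}
and almost surely
\begin{equation}\label{quenched}
\BP(T_n\mid\Pi)\le e^{-cn}\quad\text{for all sufficiently large }n.
\end{equation}
\end{theorem}

The proof is in Section \ref{secdecay}.

\begin{remark}\rm
The bounds \eqref{upper} and \eqref{quenched} apply for every $\mu$ when $\lambda$ is small. By \eqref{dense}, for any $\eps>0$ they also apply to all $\lambda\le(1-\eps)\lambda_c(\mu)$ when $\mu$ is large.
\end{remark}

\subsection{Uniqueness of the infinite cluster}

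Inserting a line changes $\Phi$ in an unbounded region. By (F3), however, it is enough to insert points on the existing lines. The arguments of Newman and Schulman \cite{NS81} and Burton and Keane \cite{BK89} then apply.

\begin{theorem}\label{tunique}
For all $\lambda,\mu>0$ there is $\BP$-almost surely at most one unbounded cluster.
\end{theorem}

\begin{proof}
The restrictions of $\Phi$ to two disjoint balls are independent, conditionally on no line meeting both. So $\Phi$ is mixing by \eqref{twoballs}, and the number of unbounded clusters is almost surely equal to a constant $N_\infty\in\{0,1,\dots,\infty\}$.

Suppose that $N_\infty\ge2$, and put $q:=\min(N_\infty,3)$. By (F3), almost surely there is a finite set of points on the lines of $\Pi$ which is connected and adjacent to $q$ distinct infinite components of the graph on $\Phi$, using only edges of length less than $2$. This property survives small displacements of the points. Hence for some $k$, with positive probability, the $k$-tuples having the property form a set of positive $\Lambda^k$-measure.

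Apply the multivariate Mecke formula \cite[Chapter 4]{LP17} conditionally on $\Pi$. With positive probability, $\Phi$ then has a finite connected subset $S$ such that the graph on $\Phi\setminus S$ has $N_\infty$ infinite components, at least $q$ of them adjacent to $S$. If $N_\infty=2$, the graph on $\Phi$ has exactly one infinite component on this event, a contradiction.

So $q=3$. For some $R$ there is a positive probability that such a set $S$ exists in $B_R$. Take a family of disjoint translates of $B_R$ in $B_n$ whose number is of order $n^d$, and choose one such set in each translate that contains one. In the graph on $\Phi\cap B_{n+2}$, contract each chosen set to a vertex, and call the points outside $B_n$ outer points. Each contracted vertex is connected to three outer points which its removal separates from one another.

Take a spanning forest of the contracted graph and repeatedly delete leaves that are not outer points. Every contracted vertex has degree at least three in the resulting forest. The number of contracted vertices is therefore at most the number of leaves, and so at most $\Phi(B_{n+2}\setminus B_n)$. The mean of the former is of order $n^d$ and the mean of the latter is $O(n^{d-1})$. This is again a contradiction.
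\end{proof}

\section{A preparatory result}\label{secprep}

In this section we show that a block construction which works for the Poisson process also works, at all scales, for dense lines.

Fix $t>0$ and $b\ge1$. Let $H$ be a measurable set of locally finite configurations, membership of which depends only on the points in $B_{4db}$. We assume that $H$ is \emph{stable}: for $\BQ_t$-almost every configuration in $H$ there is an $\eta>0$ such that the configuration stays in $H$ when each point is moved by at most $\eta$. This holds if $H$ is defined by comparing the distances between points, and their distances from the origin, with finitely many constants.

Call $z\in\Z^d$ \emph{defective} if $\Phi-bz\notin H$. Let $Y$ be the union of the closed cubes $bz+[-b/2,b/2]^d$ over all defective $z$. For any set $U$, the set $Y\cap U$ is determined by the points within distance $\rho:=5db$ of $U$.

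Let $E(x,L)$ be the event that $Y$ contains a path that starts in $B(x,L)$ and reaches distance $L$ from its starting point. Put
\[
q(x,L):=\BP^\xi(E(x,L)\mid\Pi).
\]
For $L\ge\rho$ this is a function of the restriction of $\Lambda$ to $B(x,3L)$, and the function does not depend on $\xi$. Set
\[
\eps_0:=(2\cdot3^d)^{-(17d)^d},\qquad c_0:=\frac1{4b\sqrt d}.
\]

\begin{proposition}\label{pmain}
Suppose that $\BQ_t\{\Phi\in H\}>1-\eps_0$, and let $A,J\in\N$. There exist $L_0$ and $\mu_0$ such that for $\mu\ge\mu_0$, $\lambda=t/\mu$, $L\ge L_0$, $x\in\R^d$ and $|\xi|\le J$,
\begin{align}
\BP^\xi\{q(x,L)>e^{-c_0L}\}&\le L^{-A},\label{main1}\\
\BP^\xi(E(x,L))&\le L^{-A}.\label{main2}
\end{align}
\end{proposition}

\begin{proof}
The second bound follows from the first with $A+1$ in place of $A$, after increasing $L_0$. To prove the first, we may assume that $A\ge8(d+1)$. Define
\[
m:=32(A+1),\quad \kappa:=\frac1{8m},\quad k:=\max\{J,2(d+1)m\},\quad J^*:=k+4A,
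\]
and
\[
a_j:=\min\Big\{A,\frac{J^*+1-j}4\Big\},\qquad 0\le j\le J^*.
\]
Thus $a_k=A$ and $a_{J^*}=1/4$. Put $c(L):=c_0(1+L^{-\kappa})$. Call $x$ \emph{bad at scale $L$} if $q(x,L)>e^{-c(L)L}$, and let
\[
p_j(L):=\sup_{x\in\R^d}\ \sup_{|\xi|\le j}\BP^\xi\{x\text{ is bad at scale }L\}.
\]
We shall show that
\begin{equation}\label{induct}
p_j(L)\le L^{-a_j}\qquad\text{for all }L\ge L_0\text{ and }0\le j\le J^*.
\end{equation}
The case $j=k$ gives \eqref{main1}. Below, constants $C$ do not depend on $\mu$, $L$, $x$ or $\xi$.

\medskip
\emph{Step 1: scales up to $\mu^8$.} By stability there are $\eta\in(0,1)$ and $\eps_1<\eps_0$ such that, with $\BQ_t$-probability at least $1-\eps_1$, every displacement of the points of $\Phi$ by at most $\eta$ lies in $H$. Partition $\R^d$ into congruent cubic cells of diameter at most $\eta$, invariantly under $b\Z^d$. Put $\delta:=(\eps_0-\eps_1)/|B_{4db+1}|$, and call a cell $I$ \emph{regular} if
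\[
\big|\lambda\Lambda(I)-t|I|\big|\le\delta|I|.
\]

Suppose that all cells meeting $B(bz,4db)$ are regular. Given $\Pi$, we can couple $\Phi$ with a Poisson process of intensity $t$ so that their counts agree in all these cells, except with probability $\eps_0-\eps_1$. Hence $z$ is defective with conditional probability at most $\eps_0$.

Now let $L\ge\rho$ and suppose that all cells meeting $B(x,3L)$ are regular. Call two sites $*$-adjacent if their cubes intersect. On $E(x,L)$ there is a self-avoiding $*$-path of $u:=\lceil L/(b\sqrt d)\rceil$ defective sites whose cubes meet $B(x,2L)$. There are at most $CL^d3^{du}$ candidate paths. Each contains at least $u/(17d)^d$ sites at mutual distances greater than $8d$, and the states of these sites are conditionally independent. By the definition of $\eps_0$,
\[
q(x,L)\le CL^d2^{-u}\le e^{-2c_0L}\le e^{-c(L)L},
\]
provided $L\ge L_0$ for a suitable $L_0=L_0(d,b)\ge\rho$.

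The contribution of $\Pi$ to $\Lambda(I)$ is the value at time $\mu$ of a compound Poisson process with bounded jumps, and has mean $\mu|I|$. The contribution of $\xi$ is at most $J^*$. By Chernoff's bound, a cell fails to be regular with probability at most $Ce^{-\mu/C}$. Thus for large $\mu$ and $L_0\le L\le\mu^8$,
\[
p_{J^*}(L)\le C\mu^{8d}e^{-\mu/C}\le\mu^{-8A}\le L^{-A}.
\]

\medskip
It now suffices to prove \eqref{induct} for $L>\mu^8$, assuming it at the scale $r:=L^{1/8}$. We take $\mu_0\ge L_0$, so that $r\ge L_0$. By increasing $\mu_0$ we may assume that $L$ exceeds any fixed constant.

Fix $x$, $j\le J^*$ and $\xi$ with $|\xi|\le j$. Let
\[
\mathcal N:=(r/\sqrt d)\Z^d\cap B(x,3L).
\]
This set has at most $L^d$ elements, and every point of $B(x,2L)$ is within distance $r$ of it. For points of $\mathcal N$, `bad' will mean bad at scale $r$. Call $z\in\mathcal N$ \emph{touched} if a line of $\xi$ meets $B(z,3r)$. A ball of radius $R\ge r$ contains at most $CR/r$ touched points. Call a tuple of points \emph{separated} if their mutual distances exceed $\Delta:=L^{1-2\kappa}$.

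\medskip
\emph{Step 2: there are few bad points.} Let $(z_1,\dots,z_m)$ be separated. Let $S$ be the set of lines that meet at least two of the balls $U_i:=B(z_i,3r)$. By \eqref{twoballs} and $\mu\le L^{1/8}$,
\[
\mu\nu(S)\le C\mu r^2/\Delta\le CL^{-5/8+2\kappa}\le L^{-1/2}.
\]
In particular, $\Pi(S)>h$ has probability at most $L^{-(h+1)/2}$ for every integer $h\ge0$.

The sets $[U_i]\setminus S$ are disjoint. So the events $\{z_i\text{ is bad}\}$ are independent given the restriction $\zeta$ of $\Pi$ to $S$. Let $\xi_i$ consist of the lines of $\xi$ that meet $U_i$. The $i$th conditional probability equals
\[
\BP^{\xi_i+\zeta}\{z_i\text{ is bad}\mid\Pi(S)=0\}\le2p_{|\xi_i|+|\zeta|}(r).
\]
Consequently, if $|\xi_i|\le g$ for all $i$, then
\begin{equation}\label{tuple}
\BP^\xi\{z_1,\dots,z_m\text{ are bad}\}\le L^{-(h+1)/2}+\big(2p_{g+h}(r)\big)^m.
\end{equation}

For untouched points we use \eqref{tuple} with $g=0$ and $h=k$. The probability that there is a separated $m$-tuple of bad untouched points is at most
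\begin{equation}\label{untouched}
L^{dm}\big(L^{-(d+1)m}+2^mL^{-Am/8}\big)\le CL^{-m}.
\end{equation}

For touched points we use $g=j$ and $h=J^*-j$. The right side of \eqref{tuple} is then at most
\[
L^{-(J^*+1-j)/2}+2^mL^{-m/32}\le CL^{-a_j-1/4}.
\]
There are at most $(CL/r)^m$ ordered $m$-tuples of touched points. Suppose that more than $L^{1-\kappa}/r$ touched points are bad. Choose $m$ of them in turn. Each choice rules out at most $C\Delta/r$ others, so there are at least $(L^{1-\kappa}/(2r))^m$ ordered separated $m$-tuples of bad touched points. By Markov's inequality, this has probability at most
\begin{equation}\label{touched}
CL^{\kappa m}L^{-a_j-1/4}=CL^{-a_j-1/8}.
\end{equation}

Let $G$ be the event that all but at most $L^{1-\kappa}/r$ of the bad points of $\mathcal N$ can be covered by $m$ balls of radius $\Delta$. Considering a maximal separated set of bad untouched points, we see from \eqref{untouched} and \eqref{touched} that $\BP^\xi(G^c)\le L^{-a_j}$.

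\medskip
\emph{Step 3: on $G$, the point $x$ is not bad at scale $L$.} A path realising $E(x,L)$ starts within distance $r$ of some $z_0\in\mathcal N\cap B(x,L+r)$. It then crosses each of the shells
\[
\{y:\ R_i\le|y-z_0|\le R_i+r\},\qquad R_i:=r+i(r+3\rho),\quad 0\le i<\Big\lfloor\frac{L-2r}{r+3\rho}\Big\rfloor.
\]
These shells lie in $B(x,2L)$ and are $3\rho$ apart. Given $\Pi$, the events that they are crossed by paths in $Y$ are independent.

Call a shell \emph{clean} if no bad point of $\mathcal N$ is within distance $r$ of its inner sphere. On $G$, at most $CL^{1-\kappa}/r$ shells are not clean. So at least $(1-CL^{-\kappa})L/r$ shells are clean.

A crossing of a shell implies $E(z,r)$ for some $z\in\mathcal N$ within distance $r$ of its inner sphere. A clean shell is therefore crossed with conditional probability at most
\[
L^de^{-c(r)r}\le\exp\big(-r(c(r)-L^{-\kappa})\big).
\]
Multiplying over the clean shells and summing over $z_0$, we obtain on $G$ that
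\[
q(x,L)\le\exp\big(-L(c(r)-CL^{-\kappa})\big).
\]
Since $c(r)-c(L)=c_0(L^{-\kappa/8}-L^{-\kappa})$, the right side is at most $e^{-c(L)L}$ for large $L$. This proves \eqref{induct}.
\end{proof}

\section{Proof of Theorem \ref{tdense}}\label{secdense}

Throughout this section $\lambda=t/\mu$. We begin with the subcritical case. For $L\ge1$, let $D(x,L)$ be the event that $Z$ contains a path from $B(x,L)$ to $\partial B(x,2L)$. This event is increasing, and it is determined by $\Phi\cap B(x,2L+1)$.

\begin{lemma}\label{lsub}
Let $0<t<t_c$ and $A,J\in\N$. There exist $L_0\ge2$, $\mu_0$ and $c_0>0$ such that for $\mu\ge\mu_0$,
\begin{equation}\label{sub}
\BP^\xi(D(x,L))\le L^{-A},\qquad L\ge L_0,\ x\in\R^d,\ |\xi|\le J,
\end{equation}
and almost surely $\BP(T_n\mid\Pi)\le e^{-c_0n}$ for all large $n$.
\end{lemma}

\begin{proof}
We may assume that $A\ge2$. Let $H$ say that the graph on the points in $B_{4db}$ has no path from $B_{db}$ to the complement of $B_{3db}$. This is stable, and by (F1) we can fix $b\ge2$ with $\BQ_t\{\Phi\in H\}>1-\eps_0$.

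Suppose that a cluster of diameter greater than $7db$ meets the cube of a site $z$. Then it has a ball centred in $B(bz,db)$ and another centred outside $B(bz,3db)$, so $z$ is defective. Every such cluster is therefore contained in $Y$. It follows that $D(x,L)\subset E(x,L)$ and $T_n\subset E(0,n)$ for $L,n>7db$. Now \eqref{sub} follows from \eqref{main2}. The last assertion follows from \eqref{main1} and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdense}]
If $t<t_c$ and $\mu$ is large, then $Z_\infty=\emptyset$ almost surely by Lemma \ref{lsub}. This gives \eqref{capacity} for $t<t_c$, and shows that $\liminf_{\mu\to\infty}\mu\lambda_c(\mu)\ge t_c$.

Now let $t>t_c$. Call a component \emph{large} if its diameter exceeds $b/(2d)$, and let $H$ consist of the configurations with the following two properties.
\begin{itemize}
\item[(a)] The graph on the points in $B_b$ has a large component.
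\item[(b)] All large components of the graph on the points in $B_{3b}$ lie in one component of the graph on the points in $B_{4db}$.
\end{itemize}
This set is stable. Applying (F2) to the centred cubes of sides $b/d$ and $6b$, we see that $\eps(b):=\BQ_t\{\Phi\notin H\}\to0$ as $b\to\infty$. Take $b\ge10$ so large that $\eps(b)<\eps_0$ and $K\subset B_b$, and apply Proposition \ref{pmain} with $A=J=1$.

Let $W$ be the event that $\Z^2\times\{0\}^{d-2}$ contains an infinite self-avoiding nearest-neighbour path of non-defective sites starting at $0$. By (b), the large components given by (a) at neighbouring non-defective sites are connected. Thus on $W$, every large component of the graph on $\Phi\cap B_{3b}$ belongs to an infinite component of the graph on $\Phi$.

If $W$ fails, then either $0$ is defective or it is surrounded in this plane by a $*$-circuit of defective sites. Let $W'_R$ be the event that $0$ is defective or that there is such a circuit with $bz\in B_R$ for all its sites $z$. Counting circuits gives
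\[
\BQ_t(W'_R)\le\delta(b):=\eps(b)+\sum_{u\ge1}u8^u\eps(b)^{u/(17d)^d},
\]
and $\delta(b)\to0$ as $b\to\infty$.

Consider next a circuit on which the maximum of $|bz|$ lies in $(2^iR,2^{i+1}R]$, where $i\ge0$. Its cubes form a connected subset of $Y$ of diameter at least $2^iR$. Cover $B_{2^{i+1}R}$ by a number, depending only on $d$, of balls $B(x,2^{i-1}R)$. Then $E(x,2^{i-1}R)$ occurs for one of them. Summing \eqref{main2} over $i$, we get
\[
\BP(W^c)\le\BP(W'_R)+C/R,\qquad R\ge2L_0,\ \mu\ge\mu_0.
\]
Let $\mu\to\infty$ using Lemma \ref{ltv}, and then let $R\to\infty$. This gives
\begin{equation}\label{W}
\limsup_{\mu\to\infty}\BP(W^c)\le\delta(b).
\end{equation}
Choosing $b$ with $\delta(b)<1$, we find that $\mu\lambda_c(\mu)\le t$ for large $\mu$. This completes the proof of \eqref{dense}.

Finally, let $F_b$ be the event that the graph on $\Phi\cap B_{3b}$ has a path from a point within distance $1$ of $K$ to a point outside $B_{3b-2}$. Such a path lies in a large component, so
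\[
F_b\cap W\subset\{Z_\infty\cap K\ne\emptyset\}\subset F_b.
\]
By Lemma \ref{ltv} and \eqref{W}, all limit points of $\BP\{Z_\infty\cap K\ne\emptyset\}$ lie between $\BQ_t(F_b)-\delta(b)$ and $\BQ_t(F_b)$. As $b\to\infty$ the events $F_b$ decrease to $\{Z_\infty\cap K\ne\emptyset\}$, and \eqref{capacity} follows.
\end{proof}

\section{Proof of Theorem \ref{tdecay}}\label{secdecay}

The lower bound comes from a single bundle of lines.

\begin{proof}[Proof of \eqref{lower}]
Let $e$ be a unit vector and $j:=\lceil4\lambda^{-1}\log n\rceil$. By \eqref{twoballs}, the number of lines meeting both $B(0,1/4)$ and $B(ne,1/4)$ is Poisson with mean of order $n^{1-d}$. Since $\log j!=o((\log n)^2)$, this number equals $j$ with probability
\[
\exp\big(-(1+o(1))(d-1)j\log n\big).
\]
Each such line passes within $1/4$ of $ie$ for $i=0,\dots,n$, so it has length at least $1/2$ in $B(ie,1/2)$. Given $j$ such lines, each of these $n+1$ balls is empty with probability at most $e^{-\lambda j/2}\le n^{-2}$. If none is empty, then $T_n$ occurs.
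\end{proof}

We now prepare for the upper bound. Increasing $\mu$ adds lines, so it suffices to treat $\mu=t/\lambda$, both in \eqref{upper} and in \eqref{quenched}. In what follows $n$ is large, depending on $\lambda$ and $t$, and
\[
r:=n^{1/(30d)}.
\]

A line that meets $B_{2n}$ crosses $\partial B_{4n}$ at two points more than $6n$ apart. Partition $\R^d$ into a grid of cubes of side $n^{1/3}$. The \emph{class} of the line is the unordered pair of cubes containing these two points. There are at most $n^{2d}$ classes, and by \eqref{twoballs} each has $\mu\nu$-measure at most $n^{-1/4}$.

Suppose that two lines meet a common ball of radius $3r$ inside $B_{2n}$, and that the angle between them is at most $n^{-2/3}$. Then they stay within $O(n^{1/3})$ of each other in $B_{5n}$. They also cross $\partial B_{4n}$ at angles bounded away from zero. Hence, given the first line, the class of the second is one of at most $C_0$ classes, where $C_0\in\N$ depends only on $d$.

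Apply Lemma \ref{lsub} with
\[
A:=60d^2,\qquad J:=16dC_0,
\]
and set $\lambda_0:=t/\mu_0$. From now on $\lambda\le\lambda_0$. The lemma already gives \eqref{quenched}.

Call a class \emph{crowded} if it contains at least $16d$ lines of $\Pi$. Let $N$ be the total number of lines of $\Pi$ in crowded classes. The classes are disjoint, so
\[
\BE\,n^{N/10}\le\Big(1+\sum_{i\ge16d}n^{-3i/20}\Big)^{n^{2d}}\le2.
\]
Therefore
\begin{equation}\label{crowded}
\BP\{N\ge s\}\le2n^{-s/10}\quad(s\ge1),\qquad \BP\{N=0\}\ge\tfrac12.
\end{equation}

Let $\Omega_0$ be the event that $N=0$ and that every ball of radius $3r$ centred in $B_n$ meets at most $r^d$ lines of $\Pi$. Each of these balls lies in one of $O(n^d)$ fixed balls of radius $4r$. The Poisson tail bound thus gives
\begin{equation}\label{omega}
\BP(\{N=0\}\setminus\Omega_0)\le e^{-r}.
\end{equation}

The next lemma says that on $\Omega_0$ local events at different distances from the origin behave almost independently. Put $M:=\lfloor n/(80r)\rfloor$, and let $R_1,\dots,R_M\in[n/4,3n/4]$ differ pairwise by more than $10r$.

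A \emph{test at level $k$} consists of at most $r^3$ balls of radius $3r$, centred within distance $r$ of $\partial B_{R_k}$, and an increasing event determined by the points of $\Phi$ in these balls. The test \emph{occurs} if its event does. Its \emph{weight} is the supremum of the $\BP^\zeta$-probability of the event, over all finite families $\zeta$ such that each of the balls meets at most $J$ lines of $\zeta$. Balls belonging to different levels are disjoint.

\begin{lemma}\label{ltests}
Suppose that at each level we are given finitely many tests, of total weight at most $1/20$. Then
\[
\BP\big(\Omega_0\cap\{\text{tests occur at }M/4\text{ or more levels}\}\big)\le2^{-\lfloor r\rfloor}.
\]
\end{lemma}

\begin{proof}
Call a sequence of tests at distinct levels \emph{admissible} if all of them occur and the following holds for every $i$. Among the lines of $\Pi$ that meet a ball of one of the first $i-1$ tests, at most $J$ meet any one ball of the $i$th test.

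Fix a sequence. Condition on the family $\zeta$ of lines meeting the balls of its first $i-1$ tests, and on the points in those balls. This determines whether the condition for $i$ holds. The remaining lines form a Poisson process with intensity measure at most $\mu\nu$. So the conditional law of $\Phi$ in the balls of the $i$th test is stochastically dominated by its law under $\BP^\zeta$. It follows that the sequence is admissible with probability at most the product of its weights. The mean number of admissible sequences of length $\lfloor r\rfloor$ is thus at most $(M/20)^{\lfloor r\rfloor}$.

Now suppose that the event in the lemma occurs, and fix one occurring test at each of at least $M/4$ levels. Take an admissible sequence of fewer than $r$ of these tests. At most $r^{d+4}$ lines meet its balls.

Suppose that more than $J$ of these lines meet one ball of another test. Since no class is crowded, they belong to more than $C_0$ classes. Hence two of them make an angle greater than $n^{-2/3}$. For a given such pair, the centres of the balls of radius $3r$ meeting both lines form a set of diameter $O(rn^{2/3})$. So the pair obstructs $O(n^{2/3})$ levels.

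The number of levels that are obstructed or already used is therefore $O(r^{2d+8}n^{2/3})$. This is less than $M/8$, because $r^{2d+9}\le n^{13/60}$. Thus the sequence has at least $M/8$ admissible extensions, and there are at least $(M/8)^{\lfloor r\rfloor}$ admissible sequences of length $\lfloor r\rfloor$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Put $C_1:=(1+2L_0)^2$, which depends only on $d$ and $t$, and let
\[
s:=\Big\lfloor\frac{\log n}{1280\,C_1\lambda}\Big\rfloor.
\]
Condition on the crowded classes and on the family $\xi$ of lines in them. Outside these classes, $\Pi$ has the same law as under $\BP(\,\cdot\mid N=0)$. Since $T_n$ is increasing, its conditional probability is at most $\BP^\xi(T_n\mid N=0)$. Here $N$ refers, as always, to $\Pi$ alone. By \eqref{crowded} and \eqref{omega},
\begin{equation}\label{split}
\BP(T_n)\le2n^{-s/10}+2e^{-r}+2\sup_{|\xi|\le s}\BP^\xi(T_n\cap\Omega_0).
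\end{equation}
We show that the last term is stretched exponentially small.

Fix $\xi$ with $|\xi|\le s$. Under $\BP^\xi$, write $\Phi=\Phi'+\Phi''$, where $\Phi'$ lies on $\Pi$ and $\Phi''$ on $\xi$. The pair $(\Pi,\Phi')$ has law $\BP$ and is independent of $\Phi''$. Let $\Lambda_\xi$ be the length measure of $\xi$ restricted to $B_{2n}$, and put
\[
w(R):=\int\big(1+\big||y|-R\big|\big)^{-2}\Lambda_\xi(dy).
\]
The mass of $\Lambda_\xi$ is at most $4ns$, so $\int w(R)\,dR\le8ns$. Hence $w\le32s$ on a subset of $[n/4,3n/4]$ of length at least $n/4$. We choose $R_1,\dots,R_M$ in this subset, pairwise more than $10r$ apart. We apply Lemma \ref{ltests} to $(\Pi,\Phi')$ twice.

The tests of the first kind at level $k$ are the events $D(v,r/3)$, each with the single ball $B(v,3r)$. Here $v$ runs over a set of at most $n^d$ points of $\partial B_{R_k}$ such that the balls $B(v,r/3)$ cover this sphere. By \eqref{sub}, their total weight is at most $n^d(r/3)^{-A}\le1/20$.

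For the second kind, write $u(y):=\big||y|-R_k\big|$ and define
\[
X_k:=\int_{\{u(y)\le r\}}\I\{u(y)<2L_0\text{ or }D(y,u(y)/2)\text{ occurs}\}\,\Lambda_\xi(dy).
\]
The part of $\xi$ on which $u\le r$ consists of at most $2s$ segments, of total length at most $32s(1+r)^2$. So we can choose at most $r^3$ points $v$ on these segments such that each $y$ on them is within distance $r$ of some $v$. The integrand at $y$ is then determined by the points in $B(v,3r)$. Let $\zeta$ have at most $J$ lines through each of these balls. By \eqref{sub}, the integrand has $\BP^\zeta$-mean at most $C_1(1+u(y))^{-2}$. Thus $X_k$ has $\BP^\zeta$-mean at most $32C_1s$, and $\{X_k>640C_1s\}$ is a test of weight at most $1/20$.

Call a level \emph{free} if no test of either kind occurs there for $\Phi'$. By Lemma \ref{ltests}, the probability that $\Omega_0$ occurs and fewer than $M/2$ levels are free is at most $2^{2-r}$.

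Let $\Gamma_k$ be the set of $y$ such that $B(y,1)$ meets either $\partial B_{R_k}$ or a cluster of $\Phi'$ that meets this sphere. If level $k$ is free, these clusters lie within distance $2r/3$ of the sphere, so $\Gamma_k$ lies within distance $r$ of it. Moreover, $D(y,u(y)/2)$ occurs for $\Phi'$ whenever $y\in\Gamma_k$ and $u(y)\ge2L_0$. Hence, for a free level,
\[
\lambda\Lambda_\xi(\Gamma_k)\le\lambda X_k\le640\,C_1\lambda s\le\tfrac12\log n.
\]

The sets $\Gamma_k$ at different free levels are disjoint. Given $(\Pi,\Phi')$, the events $\{\Phi''(\Gamma_k)=0\}$ at these levels are therefore independent, and each has probability at least $n^{-1/2}$. If one of them occurs, every cluster of $\Phi$ meeting $\partial B_{R_k}$ is a cluster of $\Phi'$ and stays within distance $r$ of that sphere. Then $T_n$ fails. We conclude that
\[
\BP^\xi(T_n\cap\Omega_0)\le2^{2-r}+\exp\big(-Mn^{-1/2}/2\big),
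\]
uniformly in $\xi$. The first term on the right of \eqref{split} thus dominates the others. This gives \eqref{upper} and \eqref{quenched} with $c:=\min\{c_0,1/(12800\,C_1)\}$.
\end{proof}

\section{Final remarks}

The lower bound \eqref{lower} and Theorem \ref{tunique} hold for all parameters. We have proved the upper bounds \eqref{upper} and \eqref{quenched} only in the range stated in Theorem \ref{tdecay}. For a fixed $\mu$, we do not know whether they hold for every $\lambda<\lambda_c(\mu)$. Steps 2 and 3 in the proof of Proposition \ref{pmain} do not use that $\lambda$ is small, so what is missing is a substitute for Step 1 near the threshold.

Our method identifies the order of $\log\BP(T_n)$ in both $n$ and $\lambda$, but not the constant. It would be interesting to know whether $(\log n)^{-2}\log\BP(T_n)$ converges, and whether the cheapest long connection is always carried by one tight bundle of lines.

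We have not obtained a rate of convergence in \eqref{dense}. The order and the sign of $\mu\lambda_c(\mu)-t_c$ for large $\mu$ remain to be determined.

\end{document}
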